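\documentclass[fleqn,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\bC}{\mathbb C}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\pf}[1]{\noindent{\bf #1:}}
\newcommand{\epf}{\strut\hfill$\Box$\medskip}
\allowdisplaybreaks

\begin{document}

\begin{flushleft}
{\LARGE\bf From examples to a classification: the fully-nonlinear
symmetry-integrable evolution equations of order five}
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
{\bf Abstract:} In this paper we determine all symmetry-integrable equations
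$u_t=F(x,u,u_x,\ldots,u_{5x})$ that are nonlinear in $u_{5x}$. Up to contact
transformations they are given by one explicit formula, which depends on an
element of $\mathfrak{sp}(6,\bC)$ of rank at least three and on an element of
its centraliser. Two conservation laws suffice to decide integrability. Every
equation has a 3rd-order Lax operator and commuting Lie-B\"acklund symmetries
of all orders $6n\pm1$. The list contains $u_t=u_{5x}^{-2/3}$ and the known
Schwarzian equations, as well as a new two-parameter family, which we write out.

\section{Introduction}

In \cite{EE25} M.~Euler and N.~Euler reported that
\begin{gather}\label{flat}
u_t=u_{5x}^{-2/3}
\end{gather}
is symmetry-integrable, and they left the classification of fully-nonlinear
equations open. Two further 5th-order examples were found in \cite{EEO}. The
class $u_t=u_x\Phi(S,S_x,S_{xx})$, with $S$ the Schwarzian derivative, was then
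settled in \cite{EE26}: it contains three fully-nonlinear equations. For the
general equation, Bilge \cite{Bilge} had obtained the necessary dependence on
$u_{5x}$. This leaves three unknown functions of several variables, and the
class is described as a candidate in \cite{BM}. For order three see \cite{Her}.
Here we classify the symmetry-integrable equations in the whole class
\begin{gather}\label{eq}
u_t=F(x,u,u_1,\ldots,u_5),\qquad \frac{\p^2F}{\p u_5^2}\neq0,
\end{gather}
where $u_k$ is the $k$th $x$-derivative of $u$.

All functions are complex analytic and all statements are local. We call
(\ref{eq}) \emph{symmetry-integrable} if it has $t$-independent Lie-B\"acklund
symmetries of arbitrarily high order. Contact transformations act on
$(x,u,u_1)$ and do not involve $t$. The total $x$-derivative is $D$, and
$a\sim b$ means that $a-b$ is in the image of $D$. A numerical subscript on
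$F,\rho,f,h$ or $C$ denotes a partial derivative, so $F_k=\p F/\p u_k$, and
$F_*=\sum F_kD^k$. We work near a point where $F_5F_{55}\ne0$.

A central role is played by the classical skew-adjoint operator
\begin{gather}\label{bol}
\cB_q[D]=D^5+20qD^3+30q'D^2+(18q''+64q^2)D+4q'''+64qq',\qquad q'=Dq,
\end{gather}
the fourth symmetric power of $D^2+q$. If $\psi''+q\psi=0$, then
\begin{gather}\label{bol2}
\cB_q[D]=\psi^{-6}\circ(\psi^2D)^5\circ\psi^{-4},
\end{gather}
so the kernel consists of $\psi^4$ times the polynomials of degree at most four
in $X=\int\psi^{-2}dx$.

Section 2 states the results. In Section 3 we derive necessary conditions, and
in Section 4 we show that their solutions are determined by nine numbers. In
Section 5 we realise all values of these numbers and construct the symmetries.
Section 6 contains explicit cases and Section 7 our conclusions.

\section{The class of fifth-order fully-nonlinear evolution equations}

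We start from two of the standard canonical conservation laws \cite{MSS}:

\begin{lemma}\label{Lmss}
If a 5th-order equation $u_t=F$ is symmetry-integrable, then $\rho=F_5^{-1/5}$
and $\hat\rho=\res F_*^{1/5}$ are conserved densities, that is,
$D_t\rho\sim0$ and $D_t\hat\rho\sim0$.
\end{lemma}

For functions $h\neq0$ and $f$ of $(x,u,\ldots,u_4)$ we put
\begin{gather*}
\cD=\frac{\p}{\p x}+\sum_{k=0}^3u_{k+1}\frac{\p}{\p u_k}+f\frac{\p}{\p u_4},
\qquad
\cK=h^{-1}\circ\Big(\cD^5-\sum_{k=0}^4f_k\cD^k\Big)\circ h,\\
\rho=\Big(\frac{u_5-f}{h}\Big)^{1/3},\qquad V=\frac1\rho,\qquad
F^0=-\frac32\,hV^2=-\frac32\,\frac{h^{5/3}}{(u_5-f)^{2/3}} .
\end{gather*}
Since $F^0_5=V^5$, the two uses of $\rho$ agree. We call the pair $(h,f)$
\emph{admissible} if
\begin{gather}\label{adm}
h_4=0\qquad\mbox{and}\qquad \cK=\cB_q[\cD]\quad\mbox{for some }q(x,u,\ldots,u_4).
\end{gather}
The coefficient of $\cD^4$ gives $f_4=5\cD h/h$, and that of $\cD^3$ defines
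$q$. The other three coefficients give the W\"unschmann conditions for the
ordinary differential equation $u_5=f$ \cite{Dou,DT,GN}.

Next we describe the normal form. Let $\omega$ be a symplectic form on $\bC^6$,
let $\Xi\in\mathfrak{sp}(6,\bC)$, and put $\ip ab=\omega(a,\Xi b)$. This form is
symmetric, and $\ip a{\Xi b}$ is skew. On the cone $\ip\gamma\gamma=0$ the
1-form $\omega(\gamma,d\gamma)$ vanishes on the vector fields $\gamma$ and
$\Xi\gamma$, and their flows preserve it up to a factor. Where these fields are
independent, it defines a contact structure on the 3-dimensional local quotient,
because $\omega$ is nondegenerate on
$\{\gamma,\Xi\gamma\}^\perp/\mbox{span}\{\gamma,\Xi\gamma\}$. Choose Darboux
coordinates on the quotient and a section $\Gamma(x,u,u_1)$ of the cone with
\begin{gather*}
\omega(\Gamma,d\Gamma)=\theta,\qquad \theta:=du-u_1dx .
\end{gather*}
Let $\nabla=D+\eta\,\Xi$, where $\eta(x,u,\ldots,u_3)$ is a simple root of
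\begin{gather}\label{eta}
\omega(\nabla\Gamma,\nabla^2\Gamma)=0 .
\end{gather}
The term with $D\eta$ drops out of (\ref{eta}), since
$\ip{\nabla\Gamma}\Gamma=0$. The left side is therefore $u_3/2$ plus a
polynomial in $\eta$ of degree at most three, with coefficients depending on
$(x,u,u_1,u_2)$. Its $\eta$-derivative is $3\ip{\nabla\Gamma}{\nabla\Gamma}$.
Our main result is the following

\begin{proposition}\label{P1}
For equation (\ref{eq}) the following statements are equivalent:
\begin{enumerate}
\item[(a)] The equation is symmetry-integrable.
\item[(b)] The densities $\rho$ and $\hat\rho$ are conserved.
\item[(c)] $F=F^0+C(x,u,u_1)$, where $(h,f)$ is admissible and
$\rho_*(C)=D(C_1\rho)$.
\item[(d)] A contact transformation maps the equation to
\begin{gather}\label{NF}
\boxed{\ u_t=\frac{\ip{\nabla\Gamma}{\nabla\Gamma}^{5/3}}
{\omega(\nabla^2\Gamma,\nabla^3\Gamma)^{2/3}}+\omega(\Gamma,\Theta\Gamma)\ }
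\end{gather}
for some $\Xi,\Theta\in\mathfrak{sp}(6,\bC)$ with $[\Xi,\Theta]=0$.
\end{enumerate}
The elements $\Xi$ that occur are exactly those of rank at least three. The
conjugacy class of $\Xi$, up to a nonzero factor, is invariant under contact
transformations and scalings of $t$.
\end{proposition}

\begin{proposition}\label{P2}
Let $F$ be as in (c). Put $\p=VD$, $\tau=h_3/V$ and
\begin{gather}\label{Lax}
U=VV_{xx}-\tfrac12V_x^2+2qV^2,\qquad
L=\p^3+\big(2U+\tfrac32\tau\big)\p+\p(U).
\end{gather}
There is an operator $G=\p^{-6}+\cdots$ with local coefficients, given by
(\ref{G}) below, such that
\begin{gather}\label{Qn}
Q_n=\tfrac16\,hV^2\res_\p\big(L^{n/3}G\big),\qquad n=5,7,11,13,17,19,\ldots,
\end{gather}
are commuting Lie-B\"acklund symmetries of $u_t=F$, and $Q_n$ has order $n$. The
first two are
\begin{gather*}
Q_5=-\tfrac19F^0,\qquad Q_7=\tfrac19\,hV^2\big(U+\tfrac32\tau\big).
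\end{gather*}
\end{proposition}

\section{Necessary conditions}

We shall often use the fact that a total derivative is affine in its highest
derivative.

\begin{lemma}\label{Lnec}
If (b) holds, then $F=F^0+C(x,u,\ldots,u_3)$ with an admissible pair $(h,f)$.
\end{lemma}

\pf{Proof} Condition (b) is unchanged when $F$ is multiplied by a constant. It
is also unchanged by substitutions $\tilde x=\tilde x(x)$,
$u=\alpha(x)+\beta(x)v$, which only conjugate $F_*$ by a function. It says that
two Euler-Lagrange expressions vanish, so it passes to locally uniform limits
with $F_5\neq0$. Steps 1 and 2 recover the form found in
\cite[Proposition 4.6]{Bilge}; see also \cite[Lemma 2]{EE25}.

For any function $V$ put $\p=VD$ and $U=VV_{xx}-\frac12V_x^2$. Identity
(\ref{bol2}), used for $\p$ with $\psi=V^{-1/2}$, gives
$V^3D^5\circ V^2=\cB_{U/2}[\p]$. Hence
\begin{gather}\label{two}
\res(V^5D^5)^{1/5}=\frac{2U}V\sim-\frac{V_x^2}V,\qquad
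UV^2D^5(V^2)=\frac UV\big(2\p^3U+16U\p U\big)\sim0 .
\end{gather}

\noindent\emph{Step 1.} Fix a point $(x_0,u,\ldots,u_4)$ and let $T(x)$ be the
corresponding Taylor polynomial. Substitute $x=x_0+\epsilon\tilde x$,
$u=T+\epsilon^5v$, rescale $t$ and let $\epsilon\to0$. The limit is
$v_t=\Phi(v_5)$, where $\Phi$ is $F$ with its other arguments frozen. Put
$w=\Phi(v_5)$ and regard $V=(\Phi')^{1/5}$ as a function of $w$. Then
$w_t=V^5w_{5x}$, and by (\ref{two}) the density $g(w)w_x^2$ is conserved, where
$g=V'^2/V\neq0$. Integration by parts gives
\begin{gather*}
-D_t(gw_x^2)\sim(2gw_{xx}+g'w_x^2)V^5w_{5x}
\sim\big[3(gV^5)'+2g'V^5\big]w_xw_{xxx}^2+\cdots,
\end{gather*}
where the dots depend on $w,w_x,w_{xx}$ only. The bracket must vanish, so
$gV^3=(VV')^2$ is a nonzero constant. Thus $w=C-\frac32hV^2$, and $dw=V^5dv_5$
gives $v_5=f+hV^{-3}$. The constants $h,f,C$ depend analytically on the frozen
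point. Hence $F=F^0+C$, where $h,f,C$ have order at most four.

\smallskip
\noindent\emph{Step 2.} We have $D_t\rho\sim D^2\rho_5\,D^3F+D^2\rho_4\,D^2F$
plus terms of order at most seven that are affine in $u_7$. Moreover
\begin{gather*}
D^3F=F_5u_8+(3DF_5+F_4)u_7+\cdots,\qquad
D^2\rho_5=\rho_{55}u_7+\alpha,\qquad
\frac{\p\alpha}{\p u_6}=2D\rho_{55}+\rho_{45},
\end{gather*}
where $\alpha$ and the dots have order at most six. After $u_8$ is removed by
parts, the coefficient of $u_7^2$ is
$\frac52(\rho_{55}DF_5-F_5D\rho_{55})+\rho_{55}F_4$, and it must vanish. As
$\rho_{55}/F_5=-\frac29h^{-2}$, this says $F_4/F_5=-5Dh/h$. With $m=u_5-f$ it
reads
\begin{gather*}
-f_4-\frac{5h_4}{2h}\,m+C_4h^{-5/3}m^{5/3}=-\frac{5\cD h}h-\frac{5h_4}h\,m .
\end{gather*}
Hence $h_4=C_4=0$.

\smallskip
\noindent\emph{Step 3.} By analytic continuation, (b) holds for all $m\ne0$. Let
$\bar u(x)$ be any solution of $u_5=f$ and let $\bar h(x)$ be the value of $h$
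on it. Substitute $u=\bar u+\epsilon\bar hv$, rescale $t$ and let
$\epsilon\to0$. The limit is
\begin{gather*}
v_t=-\tfrac32(\cK v)^{-2/3},\qquad\mbox{so that}\qquad
V_t=\tfrac12V^4\cK(V^2),\quad V=(\cK v)^{-1/3},
\end{gather*}
where the coefficients of $\cK$ are evaluated on $\bar u$. Suppose that
$J(x,V,V_x,\ldots)$ is homogeneous of positive degree in $V$ and that $J\sim0$
as a function of $v$. Then $\cK^*(V^4\delta J/\delta V)=0$. So
$V^4\delta J/\delta V$ depends on $x$ only, and by homogeneity it vanishes.

We apply this first to $D_t\rho=-\frac12V^2\cK(V^2)$ and obtain $\cK^*=-\cK$.
Therefore $\cK=\cB_q[D]+2gD+g'$ for some $q(x)$ and $g(x)$. By (\ref{bol2}), the
substitution $d\tilde x=\psi^{-2}dx$, $v=\psi^4\tilde v$ keeps the form of the
equation and replaces $(q,g)$ by $(0,\psi^8g)$. So we may assume $q=0$. The term
with $g$ does not contribute to $\hat\rho$, and (\ref{two}) gives
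\begin{gather*}
D_t\hat\rho\sim UV^2\cK(V^2)\sim U(gV^4)_x\sim-gV^5V_{xxx}
\sim-10\,gV^3V_x^3+\cdots,
\end{gather*}
where the dots are of first order and of lower degree in $V_x$. Hence $g=0$.
Since $\bar u$ was arbitrary, (\ref{adm}) follows.\epf

\begin{lemma}\label{LC}
If $C=C(x,u,\ldots,u_3)$ and $\rho_*(C)\sim0$, then $C=C(x,u,u_1)$ and
$\rho_*(C)=D(C_1\rho)$.
\end{lemma}

\pf{Proof} The expression $\rho_*(C)=\rho_5C_3u_8+\cdots$ is affine in
$(u_6,u_7,u_8)$. It is therefore equivalent to a cubic polynomial in $u_6$ with
leading term $\frac12\rho_{555}C_3u_6^3$, so $C_3=0$. The leading term is then
$-\rho_{55}C_2u_6^2$, so $C_2=0$. Thus $C$ is the characteristic of a contact
vector field $Y$, and
\begin{gather}\label{Yrho}
\rho_*(C)-D(C_1\rho)=Y\rho+\rho\,D(Yx).
\end{gather}
Since $Y(\rho^3)$ is affine in $u_5$, the right side equals
$\alpha\rho+\beta\rho^{-2}$, where $\alpha$ and $\beta$ have order at most four.
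It is a total derivative, hence affine in $u_5$, hence zero.\epf

\section{The invariants of an admissible pair}

Consider a contact transformation with $\tilde\theta=\mu\theta$ and
$D\tilde x=\nu$. We call it an \emph{equivalence} of two pairs if
$\nu^3\tilde\rho^3=\rho^3$. As $\tilde u_5$ is affine in $u_5$ with slope
$\mu\nu^{-5}$, this means that it maps $u_5=f$ to $\tilde u_5=\tilde f$ and that
$\tilde h=\mu\nu^{-2}h$. For matching branches we then have $\tilde F^0=\mu F^0$,
so it maps $u_t=F^0$ to $\tilde u_t=\tilde F^0$. By (\ref{Yrho}), the condition
on $C$ in (c) says that the flow of $C$ consists of equivalences.

We solve the equivalence problem with a frame. It is a version, with structure
algebra $\mathfrak{sl}_2$ and a different normalisation, of the
$GL(2)$-connection of Godli\'nski and Nurowski \cite{GN}. We derive all the
properties that we need.

Let $(h,f)$ be admissible. Let $P$ be the 8-dimensional space with coordinates
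$(x,u,\ldots,u_4,V,a)$, where $V\ne0$ is for the moment an independent variable.
Put
\begin{gather*}
A=V\cD+aV\frac{\p}{\p V}+\Big(\frac{a^2}2-2qV^2\Big)\frac{\p}{\p a},\qquad
H=V\frac{\p}{\p V}+a\frac{\p}{\p a},\qquad E=\frac{\p}{\p a},\\
B_0=\frac h{V^2}\frac{\p}{\p u_4},\qquad B_k=\ad_A^kB_0,\qquad
\theta_0=\frac{\theta}{hV^2},\qquad \theta_k=\cL_A^k\theta_0 .
\end{gather*}
Then $[H,A]=A$, $[E,A]=H$ and $[E,H]=E$. Along the integral curves of $A$ the
function $\psi=V^{1/2}$ satisfies $\psi_{xx}+q\psi=0$. The form $\theta$
satisfies $\cL_\cD^5\theta=\sum f_k\cL_\cD^k\theta$. So (\ref{bol2}) and
(\ref{adm}) give $\theta_5=0$. The forms $\theta_j$ vanish on $A,H,E$, and
$\theta_j(B_0)=\delta_{j4}$. By induction,
\begin{gather}\label{dual}
\theta_j(B_k)=(-1)^k\delta_{j+k,4}.
\end{gather}
Thus $A,H,E,B_0,\ldots,B_4$ is a frame on $P$. From $B_{k+1}=AB_k-B_kA$ and
$f_4=5\cD h/h$ we find
\begin{gather}\label{coord}
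B_1x=B_2x=B_1V=B_1u_2=0,\quad B_2u_2=h,\quad B_1u_3=-\frac hV,\quad
B_1u_4=-\frac{4\cD h}V-\frac{2ah}{V^2}.
\end{gather}
In particular $H,E,B_0,B_1,B_2$ span the fields that annihilate $x,u,u_1$. We
call such fields \emph{vertical}.

Any field $B$ with $\theta_j(B)=\delta_{j4}$ has the form
$B_0+\alpha A+\beta H+\delta E$. The values of $dx/V$ on $B$, $\ad_AB$ and
$\ad_A^2B$ are
\begin{gather}\label{three}
\alpha,\qquad A\alpha-\beta,\qquad A^2\alpha-2A\beta+\delta .
\end{gather}
So $B_0$ is the only such field for which these three fields are vertical.

We call a function, form or vector field \emph{finite} if it generates a
finite-dimensional module under $A,H,E$. Its \emph{weight} is its
$H$-eigenvalue. Finiteness is preserved by products, contractions, brackets and
$d$. We use two facts on finite-dimensional $\mathfrak{sl}_2$-modules:
\begin{enumerate}
\item[(i)] If $g$ has weight $-n\le0$ and $Eg=0$, then $A^{2n+1}g=0$ and
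$EA^jg=\frac j2(j-1-2n)A^{j-1}g$.
\item[(ii)] If $g$ has weight $1$ and $E^2g=0$, then $g=0$.
\end{enumerate}
For the functions $\tau,s,p,\sigma$ below, a subscript $j$ means that $A^j$ is
applied.

\begin{lemma}\label{Lframe}
The fields $B_k$ and the function $\tau=h_3/V$ are finite, $B_5=0$, $\tau_3=0$,
and
\begin{gather}\label{br}
[B_0,B_1]=-3\tau B_0+sE,\qquad [B_1,B_2]=-\tau B_2-3\tau_1B_1+eH+rE
\end{gather}
with finite functions $s,e,r$. Moreover $Es=0$ and $s_5=0$.
\end{lemma}

\pf{Proof} A transversal to the orbits of $A,H,E$ identifies $P$ locally with
the product of a 5-manifold and $SL_2$. The Maurer-Cartan forms of $SL_2$ and
$\theta_0,\ldots,\theta_4$ form a coframe whose constant span is a module. So
the dual frame is finite. Let $B$ be its member dual to $\theta_4$. The fields
$\ad_A^kB$ also satisfy (\ref{dual}), and
$d\theta_0\equiv(dx/V)\wedge\theta_1$ modulo $\theta_0$. Hence the functions
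(\ref{three}) equal $-d\theta_0(\ad_A^kB,\ad_A^3B)$, $k=0,1,2$, and are finite.
Thus $\alpha,\beta,\delta$ are finite, and so is $B_0$. It has weight $-2$ and
commutes with $E$, so (i) applies and $B_5=0$. It follows that the components of
any finite field in our frame are finite.

Put $\phi=\log(hV^2)$. A vertical field $Y$ satisfies
$\cL_Y\theta_0=-(Y\phi)\theta_0$, so that
\begin{gather}\label{phi}
Y\phi=\theta_0([Y,B_4]).
\end{gather}
By (\ref{coord}) we have $\tau=-B_1\phi$. So $\tau$ is finite. It has weight $-1$
and $E\tau=0$, whence $\tau_3=0$.

The first bracket in (\ref{br}) follows from (\ref{coord}) and $h_4=0$. It
commutes with $E$, so $Es=0$, and $s$ has weight $-2$. Applying $\ad_A$ gives
\begin{gather}\label{b02}
[B_0,B_2]=-3\tau_1B_0-3\tau B_1-sH+s_1E .
\end{gather}
The field $[B_1,B_2]$ is vertical and maps $u_2$ to $-\tau h$. So it equals
$-\tau B_2+b_1B_1+b_0B_0+eH+rE$. The relation $[E,[B_1,B_2]]=-2[B_0,B_2]$ gives
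\begin{gather}\label{Er}
Eb_1=3\tau,\qquad Eb_0=2b_1+6\tau_1,\qquad Er=-2s_1-e .
\end{gather}
Hence $E^2b_0=0$. By (ii), $b_0=0$, and then $b_1=-3\tau_1$.\epf

\begin{lemma}\label{Lclose}
Let $I=(\tau,\tau_1,\tau_2,s,s_1,\ldots,s_4,r)$. The structure functions of the
frame, and the derivatives of $I$ along the frame, are polynomials in $I$. These
polynomials are the same for all admissible pairs.
\end{lemma}

\pf{Proof} We call such polynomials universal. All remaining brackets follow
from (\ref{br}) and (\ref{b02}):
\begin{gather}
[B_1,B_3]=\ad_A[B_1,B_2],\qquad
[B_0,B_{k+1}]=\ad_A[B_0,B_k]-[B_1,B_k],\nonumber\\
[B_k,B_4]=\ad_A^k[B_0,B_4],\qquad
[B_2,B_3]=\ad_A[B_1,B_3]-[B_1,B_4].\label{rest}
\end{gather}
In particular $[B_0,B_4]\equiv-\tau B_3-\tau_1B_2-3\tau_2B_1$ modulo $A,H,E$, and
then (\ref{phi}) gives $B_2\phi=-3\tau_1$. Applying the second bracket in
(\ref{br}) to $\phi$ we get
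\begin{gather}\label{J0}
B_2\tau-3B_1\tau_1=6\tau\tau_1+2e .
\end{gather}
Put $p=B_1\tau$. We have $B_0\tau=0$, so $B_0\tau_1=-p$, and
$B_1\tau_1=p_1-B_2\tau$. The components along $B_1$, $B_0$ and $E$ of the Jacobi
identity for $B_0,B_1,B_2$ are
\begin{subequations}
\begin{gather}
6p+4s-6\tau^2=0,\label{J1}\\
12\tau\tau_1+2e-2s_1+3B_1\tau_1-3B_2\tau=0,\label{J2}\\
B_0r-B_1s_1+B_2s-6\tau_1s+2\tau s_1=0.\label{J3}
\end{gather}
\end{subequations}
Equations (\ref{J0}), (\ref{J1}) and (\ref{J2}) give $p=\tau^2-\frac23s$,
$B_2\tau=\frac32p_1$ and $e=-s_1$. The function $g=B_4\tau-p_3$ has weight 1 and
satisfies $Eg=3p_2-2B_3\tau$ and $E^2g=0$. By (ii) we conclude that
\begin{gather}\label{Btau}
(B_0\tau,\ldots,B_4\tau)=\big(0,\ p,\ \tfrac32p_1,\ \tfrac32p_2,\ p_3\big).
\end{gather}
By (\ref{Er}) and (i), the function $c=r-\frac13s_2$ is annihilated by $E$, $H$
and $A$. So $A,H,E$ preserve universal polynomials, and by (\ref{rest}) all
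structure functions are universal.

Now apply $[B_0,B_1],\ldots,[B_0,B_4]$ and $[B_1,B_4]$ to $\tau$. By
(\ref{Btau}) the functions
\begin{gather*}
B_0p,\qquad B_0p_1,\qquad B_0p_2,\qquad B_0p_3,\qquad B_1p_3-B_4p
\end{gather*}
are universal. Since $B_kA=AB_k-B_{k+1}$, they equal
$B_0p,\,-B_1p,\,B_2p,\,-B_3p,\,-2B_4p$, each up to $A$-derivatives of the
preceding ones. Hence all $B_kp$ are universal, and so are all $B_k\tau_j$ and
$B_ks_j$. Finally $B_0c$ is universal by (\ref{J3}), and $B_kc=A^kB_0c$.\epf

\begin{lemma}\label{Leq}
Equivalences of admissible pairs correspond to local maps $P\to\tilde P$ that
preserve the frames. Such a map with $z\mapsto\tilde z$ exists if and only if
$I(z)=\tilde I(\tilde z)$, and it is then unique.
\end{lemma}

\pf{Proof} The second statement is Cartan's uniqueness theorem (see
\cite[Appendix]{Bry}). Indeed, in normal coordinates at $z$ the dual coframe and
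$I$ satisfy ordinary differential equations along the rays, and by Lemma
\ref{Lclose} these equations are universal.

A frame-preserving map preserves $\theta_0$ and the vertical fields, so it covers
a contact transformation. It preserves $A$, so it maps solutions of $u_5=f$ to
solutions, and $\tilde V=\nu V$. Invariance of $\theta_0$ then gives
$\tilde h=\mu\nu^{-2}h$.

Conversely, lift an equivalence by $\tilde V=\nu V$ and
$\tilde a=a+V\cD\nu/\nu$. The lift preserves $H$, $E$ and $\theta_0$. It maps $A$
to a field of the same form, with some function in place of $\tilde q$. By
(\ref{bol2}), the relation $\cL_A^5\theta_0=0$ forces this function to be
$\tilde q$. By (\ref{three}) the lift also preserves $B_0$.\epf

\section{The normal form and its hierarchy}

The description of a geometry of finite type by adjoint orbits, through the
reduction of a homogeneous space by a one-parameter group, follows the pattern of
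\cite{Bry} and \cite{CS}.

For $\Xi\in\mathfrak{sp}(6,\bC)$ let $\hat P$ be the set of triples
$(\gamma_0,\gamma_1,\gamma_2)$ in $\bC^6$ with
\begin{gather}\label{gram}
\omega(\gamma_i,\gamma_j)=0,\qquad
\ip{\gamma_i}{\gamma_j}=(-1)^{i+1}\delta_{i+j,2}.
\end{gather}
It is an $O_3$-bundle over the open set of Lagrangian subspaces $\Lambda$ on
which $\ip\cdot\cdot$ is nondegenerate. So it has dimension nine, if it is
nonempty. The vectors $\gamma_i,\Xi\gamma_i$ form a basis of $\bC^6$. We define
vector fields and functions on $\hat P$ by
\begin{gather*}
A\gamma_i=\gamma_{i+1},\qquad H\gamma_i=(i-1)\gamma_i,\qquad
E\gamma_i=-\gamma_{i-1}\qquad(\gamma_{-1}=\gamma_3=0),\\
\sigma=\ip{\gamma_1}{\Xi\gamma_0},\quad \sigma_1=\ip{\gamma_2}{\Xi\gamma_0},\quad
\sigma_2=\ip{\gamma_2}{\Xi\gamma_1},\quad \pi_{ij}=\ip{\Xi\gamma_i}{\Xi\gamma_j}.
\end{gather*}
We regard $x,u,u_1$ as functions of $\gamma_0$, work where $Ax\neq0$, and write
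$\omega(\gamma_0,d\gamma_0)=\kappa\theta$. The function $\kappa(\gamma_0)$ is
homogeneous of degree two and invariant under the flow of $\Xi$.

\begin{lemma}\label{Lmodel}
The local quotient of $\hat P$ by the flow of $\Xi$ is the space $P$ of an
admissible pair, with $hV^2=-6/\kappa$ and
\begin{gather}\label{inv}
\tau=2\sigma,\qquad s=3\pi_{00},\qquad r=3\pi_{11}+3\sigma_1^2-6\sigma\sigma_2 .
\end{gather}
\end{lemma}

\pf{Proof} The conic $\gamma(X)=\gamma_0+X\gamma_1+\frac12X^2\gamma_2$ is the
intersection of $\Lambda$ with the cone. It projects to a Legendrian curve, that
is, to a function $u(x)$. These functions form a five-parameter family, because
$\Lambda$ and $e^{\epsilon\Xi}\Lambda$ give the same one.

A first-order variation of $\Lambda$ is an arbitrary quadratic form
$\omega(v,\dot v)$ on $\Lambda$, and the flow of $\Xi$ corresponds to $\ip vv$.
The induced variation of $u$ is $\kappa^{-1}\omega(\gamma(X),\dot\gamma(X))$.
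This is $\kappa^{-1}$ times an arbitrary polynomial of degree at most four in
$X$, and it vanishes only in the direction of the flow. Such a polynomial is
determined by its 4-jet. So the family is the general solution of an equation
$u_5=f$.

Put $V=Ax$, $a=AV/V$ and $h=-6/(\kappa V^2)$. Then $HV=V$, $Ha=a$, $EV=0$, $Ea=1$
and $Hh=Eh=0$. So $(x,u,\ldots,u_4,V,a)$ are coordinates on the quotient, and $h$
does not depend on $V$ or $a$. Along a conic we have $dx=V\,dX$, and the kernel
of $\cK$ is $V^2$ times the polynomials of degree at most four in $X$. By
(\ref{bol2}), $\cK=\cB_q[\cD]$ with $\psi=V^{1/2}$. Thus $A,H,E$ are the fields
of Section 4, and $\theta_0=-\frac16\omega(\gamma_0,d\gamma_0)$.

The following field $B$ preserves (\ref{gram}) and satisfies
$\theta_j(B)=\delta_{j4}$:
\begin{gather}\label{B}
B\gamma_0=0,\qquad B\gamma_1=-\sigma\gamma_0,\qquad
B\gamma_2=\Xi\gamma_0-2\sigma\gamma_1+\sigma_1\gamma_0 .
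\end{gather}
For $B'=\ad_AB$ and $B''=\ad_A^2B$ we obtain
\begin{gather*}
B'\gamma_0=\sigma\gamma_0,\quad
B'\gamma_1=-\Xi\gamma_0+\sigma\gamma_1-2\sigma_1\gamma_0,\quad
B'\gamma_2=\Xi\gamma_1-2\sigma\gamma_2-\sigma_1\gamma_1+\sigma_2\gamma_0,\\
B''\gamma_0=\Xi\gamma_0+3\sigma_1\gamma_0,\quad
B''\gamma_1=-2\Xi\gamma_1+3\sigma\gamma_2-3\sigma_2\gamma_0 .
\end{gather*}
So $B,B',B''$ are vertical. Also $B\kappa=0$ and $BV=-B'x=0$, whence $Bh=0$, that
is, $h_4=0$. The pair is therefore admissible, and $B,B',B''$ project to
$B_0,B_1,B_2$.

It follows that $\tau=B_1\log\kappa=2\sigma$ and
$p=2B_1\sigma=4\sigma^2-2\pi_{00}$. By (\ref{J1}), $s=3\pi_{00}$. On $\hat P$ the
second bracket in (\ref{br}) holds up to a multiple of the field
$\gamma_i\mapsto\Xi\gamma_i$. Evaluation on $\gamma_0$ shows that this field must
be added on the right with coefficient $2\sigma$. We now evaluate on $\gamma_1$
and take the product with $\gamma_2$:
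\begin{gather*}
-3\pi_{02}+3\sigma_1^2+3B_1\sigma_2-2B_2\sigma_1=r-6\sigma_1^2 .
\end{gather*}
By (\ref{Btau}) we have $B_2\sigma_1=0$ and
$B_1\sigma_2=-\frac14p_2=\pi_{02}+\pi_{11}-2\sigma_1^2-2\sigma\sigma_2$. This
gives $r$.\epf

\begin{lemma}\label{Lall}
Every admissible pair is equivalent to the pair of some $\Xi$, which is unique up
to conjugation. The set $\hat P$ is nonempty if and only if $\Xi$ has rank at
least three. The flows of self-equivalences are those with characteristics
$\omega(\Gamma,\Theta\Gamma)$, where $\Theta\in\mathfrak{sp}(6,\bC)$ and
$[\Xi,\Theta]=0$.
\end{lemma}

\pf{Proof} By (\ref{inv}),
$(s_1,\ldots,s_4)=(6\pi_{01},\,6\pi_{02}+6\pi_{11},\,18\pi_{12},\,18\pi_{22})$.
So the nine numbers $\sigma_i,\pi_{ij}$ are in bijection with the values of $I$.

All values occur. Take a basis $\gamma_i,\delta_i$ $(i=0,1,2)$, impose
(\ref{gram}), and put
\begin{gather*}
\omega(\gamma_i,\delta_j)=\ip{\gamma_i}{\gamma_j},\qquad
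\omega(\delta_i,\delta_j)=\ip{\delta_i}{\gamma_j}=\Sigma_{ij},\qquad
\ip{\delta_i}{\delta_j}=\pi_{ij},
\end{gather*}
where $\Sigma$ is skew and
$(\Sigma_{01},\Sigma_{02},\Sigma_{12})=(\sigma,\sigma_1,\sigma_2)$. Then $\omega$
is nondegenerate, and the element $\Xi$ defined by $\ip\cdot\cdot$ satisfies
$\Xi\gamma_i=\delta_i$. The same formulas show that two triples with equal
invariants are related by a unique symplectic map intertwining the two elements
$\Xi$. The first statement now follows from Lemma \ref{Leq}.

The centraliser of $\Xi$ preserves the frame, so it acts by equivalences.
Conversely, a flow of equivalences moves a point of $P$ along a curve on which $I$
is constant. A lift of this curve to $\hat P$ is the image of one triple under
symplectic maps $g(\epsilon)$ that commute with $\Xi$. By the uniqueness in Lemma
\ref{Leq} these maps induce the flow, and we take $\Theta=g'(0)$.

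Rank at least three is clearly necessary. For the converse we show by induction
that a symmetric form of rank $k\ge n$ on a symplectic space $\bC^{2n}$ is
nondegenerate on some Lagrangian subspace. The case $n=1$ is clear. For $n\ge2$
take a generic $v$, so that $\ip vv\ne0$. The space
$W=\{w:\omega(v,w)=\ip vw=0\}$ is symplectic of dimension $2n-2$. If
$\ker\Xi\neq0$, then $\omega(v,\ker\Xi)\ne0$ and the form has rank $k-1$ on $W$.
Otherwise its rank on $W$ is at least $2n-3\ge n-1$. In both cases we add $v$ to
a suitable Lagrangian subspace of $W$.\epf

\pf{Proof of Proposition \ref{P2}} We identify $P$ with an open set of 6-jets by
$V=1/\rho$ and $a=V_x$. Since $u_5-f=hV^{-3}$, on functions on $P$ we have
\begin{gather}\label{pX}
\p=VD=A+B_0+UE,
\end{gather}
with $U$ as in (\ref{Lax}). In this proof a prime denotes $\p$. The functions
$U,U',U'',\ldots$ serve as the remaining jet coordinates. By Lemmas \ref{Leq} and
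\ref{Lall} we may assume that the pair comes from $\Xi$ and that
$C=\omega(\Gamma,\Theta\Gamma)$.

Let $\mathcal R$ be the ring of polynomials in $U,U',\ldots$ whose coefficients
are functions on $\hat P$. We let $\p$ act on it by (\ref{pX}) and (\ref{B}). The
elements invariant under the flow of $\Xi$ are local functions of $u$. For
$\gamma=\gamma_0$ we find $\gamma'=\gamma_1$, $\gamma''=\gamma_2-(U+\sigma)\gamma$
and $\sigma'=\sigma_1$, and then
\begin{gather}\label{con}
L\gamma=\Xi\gamma,\qquad \omega(\gamma,\p^k\gamma)=-\delta_{k5}\quad(k\le5).
\end{gather}

Conversely, let $\gamma$ be a vector over any differential $\bC$-algebra that
satisfies (\ref{con}) for some $L=\p^3+l_1\p+l_0$. Then $\ip\gamma\gamma=0$ and
$\ip{\gamma''}\gamma=\omega(\gamma'',\gamma''')=-1$. Define $U$ by
$U+\ip{\gamma'}{\Xi\gamma}=\frac12\ip{\gamma''}{\gamma''}$. The triple
$\gamma,\ \gamma',\ \gamma''+(U+\sigma)\gamma$ satisfies (\ref{gram}). The vector
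$\gamma_2'-\Xi\gamma$ is a combination of $\gamma$ and $\gamma'$, and
differentiation of (\ref{gram}) shows that it equals
$\sigma_1\gamma-(U+2\sigma)\gamma'$. So the triple moves according to (\ref{pX}).
It follows that every first-order deformation of $(\gamma,L)$ preserving
(\ref{con}) defines a derivation of $\mathcal R$ that commutes with $\p$.

We take the odd Gelfand-Dickey flows \cite{Dic},
\begin{gather*}
D_n\gamma=P_n\gamma,\qquad D_nL=[P_n,L],\qquad P_n=(L^{n/3})_+ .
\end{gather*}
They preserve the first condition in (\ref{con}) and the form of $L$. For the
second condition we argue as for the B- and C-reductions of the KP hierarchy
\cite{DJKM}. This condition says that
\begin{gather}\label{G}
G=\omega(\gamma,\p^{-1}\circ\gamma)
=\sum_{k\ge0}(-1)^k\omega(\gamma,\p^k\gamma)\,\p^{-k-1}
\end{gather}
has leading term $\p^{-6}$. For any differential operator $M$ we have
\begin{gather*}
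(MG+GM^*)_-=\omega(M\gamma,\p^{-1}\circ\gamma)+\omega(\gamma,\p^{-1}\circ M\gamma),
\end{gather*}
where $\p^*=-\p$. For $M=L$ the right side vanishes, because
$\Xi\in\mathfrak{sp}(6,\bC)$. Since $LG$ has negative order, we get $LG+GL^*=0$.
The monic cube root of $L$ is unique, so $L^{1/3}=-G(L^{1/3})^*G^{-1}$. Hence
$L^{n/3}G+G(L^{n/3})^*=0$ for odd $n$, and
\begin{gather*}
D_nG=(P_nG+GP_n^*)_-=-(L^{n/3})_-\,G-G\,(L^{n/3})_-^*
\end{gather*}
has order at most $-7$. So (\ref{con}) is preserved.

The derivations $D_n$ commute with each other, by the identity
$D_mP_n-D_nP_m=[P_m,P_n]$ \cite{Dic}. They commute with the flows of $\Xi$ and
$\Theta$, which fix $L$. In particular they act on local functions of $u$. There
$[D_n,VD]=0$ shows that $D_n-(D_nx)D$ is an evolutionary field. Its
characteristic is
\begin{gather*}
Q_n=\theta(D_n)=\kappa^{-1}\omega(\gamma,P_n\gamma)=-\kappa^{-1}\res_\p(P_nG),
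\end{gather*}
which is (\ref{Qn}). The same commutation relation gives
\begin{gather}\label{cons}
\rho_*(Q_n)=-D(\rho\,D_nx).
\end{gather}
We have $Q_5=\frac16hV^2=-\frac19F^0$, so all $Q_n$ commute with $F^0+C$. Further,
$P_7=\p L^2+\frac13(2U+3\sigma)\p^5$ up to terms of order at most four, and
$\omega(\gamma,\Xi^2\gamma')=-\sigma$. This gives $Q_7$.

It remains to find the order $k$ of $Q_n$ for $n\geq7$. Write
$L=\p^3+2W\p+W'+v$. Here $W=U+\frac32\sigma$ has order seven in $u$, and
$v=-\frac32\sigma'$ has order at most six. By homogeneity, $D_nW$ equals
$c_n\p^nW$ plus a polynomial in $\p^jW$ and $\p^jv$ with $j<n$. The constant $c_n$
is the leading coefficient of the $n$th Kaup-Kupershmidt flow (the case $v=0$),
namely $c_n=(1-\zeta^n)/(1-\zeta)^n$ with $\zeta=e^{2\pi i/3}$. It is nonzero for
$3\nmid n$, so $D_nW$ has order $n+7$. On the other hand,
$D_nW=W_*(Q_n)+(D_nx)DW$. By (\ref{cons}) this has order $k+7$ if $k\ge5$, and
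order at most 12 otherwise. Hence $k=n$.\epf

\pf{Proof of Proposition \ref{P1}} We first identify (\ref{NF}). The curve
$\gamma$ in (\ref{con}) can be written as $\kappa^{1/2}e^{\chi\Xi}\Gamma$. Put
$\eta=D\chi$. The relations $\omega(\gamma',\gamma'')=0$,
$\ip{\gamma'}{\gamma'}=1$ and $\omega(\gamma'',\gamma''')=-1$ become (\ref{eta})
and
\begin{gather*}
\kappa V^2\ip{\nabla\Gamma}{\nabla\Gamma}=1,\qquad
\kappa V^5\omega(\nabla^2\Gamma,\nabla^3\Gamma)=-1 .
\end{gather*}
So $\eta$ is a simple root, and
\begin{gather}\label{hf}
h=-6\ip{\nabla\Gamma}{\nabla\Gamma},\qquad
u_5-f=6\,\omega(\nabla^2\Gamma,\nabla^3\Gamma).
\end{gather}
Every simple root arises in this way. Indeed, $\Gamma,\nabla\Gamma,\nabla^2\Gamma$
then span a Lagrangian subspace on which $\ip\cdot\cdot$ is nondegenerate. Its
conic has second-order contact with the projective curve $e^{\chi\Xi}\Gamma$. So it
has the same values of $u,\ldots,u_3,\eta,D\eta$, and hence of $u_4$.

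By (\ref{hf}) the first term of (\ref{NF}) is $F^0/9$. Replacing $\Xi$ by $c\,\Xi$
replaces $(h,f)$ by $(ch,f)$, so the constant factor can be absorbed in $\Xi$.
Lemma \ref{Lall} now shows that (c) implies (d), and that (\ref{NF}) satisfies (c).
By Proposition \ref{P2} and the contact invariance of (a), statement (d) implies
(a). By Lemma \ref{Lmss}, (a) implies (b).

If (b) holds, then $F=F^0+C$ as in Lemma \ref{Lnec}. Relation (\ref{cons}) with
$n=5$ gives $\rho_*(F^0)\sim0$. So $\rho_*(C)\sim0$, and Lemma \ref{LC} gives (c).

Finally, a contact transformation combined with a scaling of $t$ multiplies $F_5$
by a constant times $\nu^5$. It is therefore an equivalence once $h$ is rescaled.
The last two statements of the proposition follow from Lemma \ref{Lall}.\epf

\section{Explicit fully-nonlinear equations}

We use coordinates in which $\omega(\gamma,d\gamma)=\sum_{i=1}^3(y_idz_i-z_idy_i)$.
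We take $\Theta=0$ and absorb constant factors in $t$. For
$\gamma=e^{\chi\Xi}\Gamma$, condition (\ref{eta}) is
$\omega(\gamma_x,\gamma_{xx})=0$, and (\ref{NF}) is
$u_t=\ip{\gamma_x}{\gamma_x}^{5/3}\omega(\gamma_{xx},\gamma_{xxx})^{-2/3}$.

\medskip
\noindent{\bf Case 1:} Let $\ip\gamma\gamma=y_2^2-2y_1y_3$. Take
$y=(1,x,x^2/2)$, $u=y\cdot z$ and $u_1=2y_x\cdot z$. Then (\ref{eta}) gives
$z_{3,x}=u_3/6$. So $\ip{\gamma_x}{\gamma_x}=1$ and
$\omega(\gamma_{xx},\gamma_{xxx})=u_5/6$, and we obtain (\ref{flat}). With $h=1$
and $f=0$, Proposition \ref{P2} gives
\begin{gather*}
-27\,Q_7=\frac{u_7}{u_5^{7/3}}-\frac76\frac{u_6^2}{u_5^{10/3}},
\end{gather*}
which is the 7th-order symmetry found in \cite{EE25}.

\medskip
\noindent{\bf Case 2:} Let $\ip\gamma\gamma=\sum\lambda_iy_iz_i$ with all
$\lambda_i\ne0$. This covers the generic $\Xi$. Choose pairwise independent affine
functions $\ell_i(x)$ with $\sum\lambda_i\ell_i=0$, and put
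\begin{gather*}
y_i=\sqrt{\ell_i}\,e^{-\varphi_i/2},\quad z_i=\sqrt{\ell_i}\,e^{\varphi_i/2},\quad
u=\sum\ell_i\varphi_i,\quad u_1=\sum\ell_{i,x}\varphi_i,\quad
k_i=\frac{\ell_{i,x}}{\ell_i}.
\end{gather*}
The functions $w_i=\varphi_{i,x}$ are algebraic functions of $(x,u_2,u_3)$. They
are defined by
\begin{gather*}
\sum\ell_iw_i=0,\qquad \sum\ell_ik_iw_i=u_2,\qquad
\sum\ell_i\big(w_i^3-3k_i^2w_i\big)=2u_3,
\end{gather*}
where the last equation is (\ref{eta}). Put $R_i=\frac14(w_i^2-k_i^2)$ and
$T_i=\frac12(w_{i,x}+k_iw_i)$. Then $y_{i,xx}=(R_i-T_i)y_i$ and
$z_{i,xx}=(R_i+T_i)z_i$, and we obtain
\begin{gather}\label{gen}
\boxed{\ u_t=\frac{\big(\sum\lambda_i\ell_iR_i\big)^{5/3}}
{\big(\sum\ell_i\big[2R_iT_{i,x}-2T_iR_{i,x}+w_i(R_i^2-T_i^2)\big]\big)^{2/3}}\ }
\end{gather}
By Proposition \ref{P1} the unordered ratio $\lambda_1^2:\lambda_2^2:\lambda_3^2$
is an invariant, so (\ref{gen}) has two essential parameters.

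\medskip
\noindent{\bf Subcase 2a:} Let the $\lambda_i^2$ be distinct. The centraliser of
$\Xi$ is then abelian. By Lemma \ref{Lall}, so is the algebra of $t$-independent
contact symmetries of (\ref{gen}). Equation (\ref{flat}) and the equations of
\cite{EEO,EE26} all admit $\mathfrak{sl}_2$. Hence none of them is equivalent to
(\ref{gen}).

\medskip
\noindent{\bf Subcase 2b:} Let $\lambda_1=\lambda_2=\lambda_3$. Here it is simpler
to take $z$ proportional to $(1,x,u)$ and $y$ proportional to $(xu_1-u,-u_1,1)$. A
Lagrangian subspace $y=Nz$, with $N$ symmetric, gives the plane conic
$z\cdot Nz=0$. So $u_5=f$ is Monge's equation of conics, and $f_4=5\cD h/h$ shows
that $h$ is a constant multiple of $u_2$. We obtain
\begin{gather*}
u_t=\frac{u_2^3}{\big(9u_2^2u_5-45u_2u_3u_4+40u_3^3\big)^{2/3}} .
\end{gather*}
This is the projectively invariant curve flow of \cite{OST}. For the link between
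projective curve motions and the Kaup-Kupershmidt hierarchy see \cite{Mus}.

\medskip
\noindent{\bf Case 3:} Criterion (c) can also be applied directly. We claim that
\begin{gather*}
\boxed{\ u_t=\frac{(1-w^2)^{5/3}}{\big[(1-w^2)w_{xx}+3ww_x^2\big]^{2/3}},\qquad
u_{xxx}=w-\frac{w^3}3\ }
\end{gather*}
is symmetry-integrable. Here $h=1-w^2$ and $f=-5wu_4^2/h^2$, so $h_4=0$ and
$f_4=5\cD h/h$. The general solution of $u_5=f$ is $R^3/9$ plus a quadratic
polynomial, where $R^2=(x-c_1)^2+c_2^2$. The linearised equation therefore has the
solutions $1,x,x^2,R,xR$. They span the polynomials of degree at most two on a
conic. Up to a common factor, these are the polynomials of degree at most four in a
rational parameter $X$. Since $\cK$ has no $\cD^4$ term, its Wronskian is constant.
So the common factor in its kernel is $X_x^{-2}$, and (\ref{bol2}) gives
(\ref{adm}).

\section{Concluding remarks}

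We have shown that the fully-nonlinear symmetry-integrable equations of order five
are, up to contact transformations, exactly the equations (\ref{NF}). A given
equation can be tested by (b) or (c) of Proposition \ref{P1}, which requires only
differentiation. Formula (\ref{Qn}) then gives symmetries of all orders $6n\pm1$
without the use of a recursion operator. By the result of Bilge \cite{Bilge} that
integrable equations of odd order at least seven are quasilinear, (\ref{NF}) also
exhausts the $t$-independent fully-nonlinear case in all odd orders greater than
three.

Our classification is local and over $\bC$. We have not listed the real forms, and
we have not treated equations that depend explicitly on $t$. It would also be of
interest to decide for which $\Xi$ equation (\ref{NF}) can be mapped to a scalar
semilinear equation, as was done for (\ref{flat}) in \cite{EE25}.

\begin{thebibliography}{99}

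\bibitem{Bilge} Bilge A H, Towards the classification of scalar nonpolynomial
evolution equations: quasilinearity, {\it Comput. Math. Appl.} {\bf 49},
1837--1848, 2005; arXiv:nlin/0403034.

\bibitem{BM} Bilge A H and Mizrahi E, On the classifications of scalar evolution
equations with non-constant separant, arXiv:1605.01173, 2016.

\bibitem{Bry} Bryant R L, Bochner-K\"ahler metrics, {\it J. Amer. Math. Soc.}
{\bf 14}, 623--715, 2001.

\bibitem{CS} Cahen M and Schwachh\"ofer L J, Special symplectic connections,
{\it J. Differential Geom.} {\bf 83}, 229--271, 2009.

\bibitem{DJKM} Date E, Jimbo M, Kashiwara M and Miwa T, KP hierarchies of
orthogonal and symplectic type, {\it J. Phys. Soc. Japan} {\bf 50}, 3813--3818,
1981.

\bibitem{Dic} Dickey L A, {\it Soliton Equations and Hamiltonian Systems}, 2nd
edition, World Scientific, 2003.

\bibitem{Dou} Doubrov B, Generalized Wilczynski invariants for non-linear ordinary
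differential equations, in {\it Symmetries and Overdetermined Systems of Partial
Differential Equations}, Springer, 25--40, 2008.

\bibitem{DT} Dunajski M and Tod P, Paraconformal geometry of $n$th-order ODEs, and
exotic holonomy in dimension four, {\it J. Geom. Phys.} {\bf 56}, 1790--1809, 2006.

\bibitem{EE25} Euler M and Euler N, From fully-nonlinear to semilinear evolution
equations: two symmetry-integrable examples, {\it Open Commun. Nonlinear Math.
Phys.}, Special Issue: Bluman, ocnmp:15938, 1--15, 2025.

\bibitem{EE26} Euler M and Euler N, New 5th-order Schwarzian evolution equations
and their higher-order symmetries, {\it Open Commun. Nonlinear Math. Phys.}
{\bf 6}, ocnmp:19000, 113--127, 2026.

\bibitem{EEO} Euler M, Euler N and Oliveri F, On differential equations invariant
under a projective transformation group: integrability and reductions, {\it Open
Commun. Nonlinear Math. Phys.}, Special Issue: Bluman, ocnmp:16901, 88--120, 2025.

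\bibitem{GN} Godli\'nski M and Nurowski P, $GL(2,\mathbb R)$ geometry of ODE's,
{\it J. Geom. Phys.} {\bf 60}, 991--1027, 2010.

\bibitem{Her} Hern\'andez Heredero R, Classification of fully nonlinear integrable
evolution equations of third order, {\it J. Nonlinear Math. Phys.} {\bf 12},
567--585, 2005.

\bibitem{MSS} Mikhailov A V, Shabat A B and Sokolov V V, The symmetry approach to
classification of integrable equations, in {\it What is Integrability?}, Springer,
115--184, 1991.

\bibitem{Mus} Musso E, Motions of curves in the projective plane inducing the
Kaup-Kupershmidt hierarchy, {\it SIGMA} {\bf 8}, 030, 2012.

\bibitem{OST} Olver P J, Sapiro G and Tannenbaum A, Classification and uniqueness
of invariant geometric flows, {\it C. R. Acad. Sci. Paris, S\'er. I} {\bf 319},
339--344, 1994.

\end{thebibliography}

\end{document}
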